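# Wright–Fisher stochastic heat equations with nonlocal measurable drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $[0,1]$-valued solutions of
$$\partial_tu_t(x)=\tfrac12\Delta u_t(x)+B(t,x,u_t)+\sqrt{u_t(x)(1-u_t(x))}\,\dot W,$$
where $\dot W$ is space-time white noise and $B$ is a bounded Borel functional of the profile $u_t$. We show that $B$ needs no regularity on $\{0<u(x)<1\}$ and need not become small where the noise degenerates. On the circle, the equation is weakly well-posed whenever the values of $B$ on $\{u(x)\in\{0,1\}\}$ point inwards and are Dini continuous in the profile. Uniqueness can fail for the modulus $C/\log(1/r)$. On the line, we prove well-posedness for all finite-range drifts whose boundary values point inwards and do not depend on the profile. In both settings the local fixed-time laws are Lipschitz in the interior drift, for the total variation distance.

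The main tool is a gradient estimate that is uniform over a dense class of drifts. It is proved by splitting part of the population into many families and giving them independent random types.

## 1. Introduction

### 1.1. Motivation

Let $E$ be $\mathbb R$ or $\mathbb T=\mathbb R/\mathbb Z$, and let $\mathcal C=C(E,[0,1])$ carry the locally uniform topology. Put $\sigma(z)=\sqrt{z(1-z)}$. This paper concerns the equation
$$\partial_tu_t(x)=\tfrac12\Delta u_t(x)+B(t,x,u_t)+\sigma(u_t(x))\dot W_{t,x},\qquad u_0=f\in\mathcal C,\tag{1.1}$$
where $B:[0,\infty)\times E\times\mathcal C\to\mathbb R$ is bounded and Borel. We assume that $B$ points inwards:
$$B(t,x,u)=\begin{cases}\ \ \beta_0(t,x,u)&\text{if }u(x)=0,\\-\beta_1(t,x,u)&\text{if }u(x)=1,\end{cases}\tag{1.2}$$
for some bounded Borel functions $\beta_0,\beta_1\ge0$, which we call the *boundary rates*.

With additive noise on the circle, Girsanov's theorem gives weak well-posedness for every bounded Borel $B$. With Wright–Fisher noise it applies directly when $|B|\le C\sigma(u(x))$; see Mueller, Mytnik and Ryzhik [MMR21]. Outside that class, the results we know of concern local drifts $B=b(u(x))$ and use duality with branching-coalescing Brownian motions.

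Shiga [Shi88] treated mutation and genic selection, and Athreya and Tribe [AT00] treated a class of analytic drifts. Barnes, Mytnik and Sun [BMS24b] allowed infinite offspring numbers in the dual. This let them handle $b(z)=z^q(1-z)$ for all $q\in(0,1)$, as well as $b(z)=\mathbf 1_{(0,1]}(z)-z$. The corresponding ordinary stochastic equation is ill-posed for the last drift, so the regularization they found depends on the spatial structure. Mytnik and Weinberger [MW25] proved an analogue for super-Brownian motion. Koskela and Tough [KT26] then covered all Borel $b$ with $-Cz\le b(z)\le C(1-z)$.

Locality matters in these arguments. Evaluating an irregular function of $u(x)$ takes infinitely many dual particles at one point. About $t^{-1/2}$ of them remain at time $t$, and this is integrable. A general functional of the profile requires particles throughout an interval. Their number then decays like $t^{-1}$ [BMS24a], which is not integrable. The comparison principle is also lost for nonlocal drifts.

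This leaves the following question: *does Wright–Fisher noise regularize general bounded measurable drift functionals, as nondegenerate noise does?* We show that it does, subject to a condition on the boundary rates, and that such a condition is needed.

### 1.2. Main results

A solution of (1.1) is a continuous adapted $\mathcal C$-valued process which, together with a white noise on some filtered probability space, satisfies the mild form of the equation. We call (1.1) *weakly well-posed* if for every $f\in\mathcal C$ a solution exists and its law on $C([0,\infty),\mathcal C)$ is unique.

A *Dini modulus* is a concave nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\int_0^1\omega(r)r^{-1}dr<\infty$. We write $\|\cdot\|_1$ for the norm of $L^1(E)$.

**Theorem 1.1.** *Let $E=\mathbb T$, and let $B$ be bounded, Borel and satisfy (1.2). Suppose that for some Dini modulus $\omega$,*
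$$\|\beta_i(t,\cdot,u)-\beta_i(t,\cdot,v)\|_1\le\omega(\|u-v\|_1),\qquad i=0,1,\quad t\ge0,\quad u,v\in\mathcal C.\tag{1.3}$$
*Then (1.1) is weakly well-posed.*

We say that $B$ has *range $R$* if $B(t,x,u)$ depends on $u$ only through its restriction to $[x-R,x+R]$.

**Theorem 1.2.** *Let $E=\mathbb R$, and let $B$ be bounded, Borel and of finite range $R$. Suppose that (1.2) holds with $\beta_i=\beta_i(t,x)$. Then (1.1) is weakly well-posed.*

We use throughout the decomposition
$$B=B^\beta+A,\qquad B^\beta=\beta_0\,(1-u(x))-\beta_1\,u(x).\tag{1.4}$$
The function $A$ vanishes when $u(x)\in\{0,1\}$. We call a bounded Borel function with this property an *interior drift*. The constant $K>0$ denotes a common bound for $\beta_0,\beta_1$ and $|A|$. The set $J$ is a compact interval if $E=\mathbb R$, and $J=\mathbb T$ if $E=\mathbb T$.

**Theorem 1.3.** *Let $B=B^\beta+A$ and $B'=B^\beta+A'$ satisfy the assumptions of Theorem 1.1 or 1.2 with the same constants. Let $u,u'$ be corresponding solutions with the same initial law. Then for $0<T\le1$,*
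$$\big\|\mathrm{Law}(u_T|_J)-\mathrm{Law}(u'_T|_J)\big\|_{\rm TV}\le C\,T^{1/64}\sup|B-B'|.$$
*The constant depends only on $K,\omega$ on the circle, and only on $K,R,J$ on the line.*

Uniform continuity cannot replace the assumptions on the boundary rates.

**Proposition 1.4.** *Let $\omega_*(0)=0$, let $\omega_*(r)=4/\log(1/r)$ for $0<r\le e^{-2}$, and let $\omega_*(r)=2$ for $r>e^{-2}$. On both $\mathbb R$ and $\mathbb T$, equation (1.1) with $f=0$ and*
$$B(x,u)=\omega_*\Big(\int_{x-1}^{x+1}u(y)\,dy\Big)(1-u(x))$$
*has two solutions with different laws.*

Thus, for moduli of order $\log(1/r)^{-\gamma}$, Theorem 1.1 holds when $\gamma>1$ and fails when $\gamma=1$. We do not settle all moduli between these cases, and we do not treat profile-dependent boundary rates on the line.

### 1.3. Examples

**Local drifts.** Both theorems apply to every bounded Borel $b(t,x,u(x))$ with $b(t,x,0)\ge0\ge b(t,x,1)$. For continuous initial data on the line and the circle, they therefore contain the well-posedness theorems of [BMS24b] and [KT26].

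**Nonlocal drifts.** Both theorems apply to
$$B=\mathbf 1_{\{0<u(x)<1\}}\,G\big(u(x+\cdot)|_{[-1,1]}\big)$$
for any bounded Borel $G$. For instance, $G$ may be the sign of $\int_{x-1}^{x+1}(\frac12-u)$, or a discontinuous function of the measure of the nearby zero set. On the circle, $G$ may depend on the whole profile. One may also add there a mutation term such as $g(u(x+y))(1-u(x))$, with $g\ge0$ Hölder continuous.

### 1.4. The labelled families

We follow the classical strategy of approximating the drift and bounding the gradient of the approximate value functions [SV79]. The difficulty is to make the bound independent of the regularity of the drift and, on the line, summable in space.

To differentiate at $u$ in a direction $\psi$ with $0\le\psi\le u\wedge(1-u)$, we divide a population of density $2\psi$ into many equal families. Each family receives type $0$ or $1$ by a fair coin toss. The derivative becomes a covariance with the sum of the tosses. After time $t$, the expected number of surviving families is $O(\|\psi\|_1/t)$, and only their tosses contribute. This gives the bound $C(\|\psi\|_1/t)^\alpha$ for every $\alpha\in[\frac12,1]$.

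For $\alpha<1$ the bound is integrable in time. Applying it to a general direction costs a negative power of $u\wedge(1-u)$. We pay this cost by showing that positive values of $u_t(x)$ are rarely much smaller than $t^{3/5}$. Any exponent below $1$ would suffice. For the ordinary stochastic equation the corresponding scale is $t$, and the argument fails.

Differentiation through the number of surviving families was used for finite-dimensional branching diffusions by Bass and Perkins [BP03]. Measurable drifts for finite-dimensional Kimura diffusions were studied by Pop [Pop14]. Other borrowed ideas are credited where they occur.

### 1.5. Organization of the paper

Section 2 sets up a duality for polynomial drifts, states three estimates, and deduces weak uniqueness and Theorem 1.3. Sections 3 and 4 prove the estimates. Section 5 proves weak existence, and Section 6 proves Proposition 1.4. The duality computations are in the Appendix.

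## 2. Duality

### 2.1. Wright–Fisher processes

Write $\langle f,g\rangle=\int_Efg$, and let $p_t$ be the heat kernel on $E$. Let $b$ be a bounded predictable field. A *Wright–Fisher process with drift $b$* is a continuous adapted $\mathcal C$-valued process $u$ such that, for all $\phi\in C_c^\infty(E)$,
$$M_t(\phi)=\langle u_t,\phi\rangle-\langle u_0,\phi\rangle-\int_0^t\big(\langle u_s,\tfrac12\phi''\rangle+\langle b_s,\phi\rangle\big)ds\tag{2.1}$$
is a martingale with quadratic variation $\int_0^t\langle\sigma^2(u_s),\phi^2\rangle ds$.

We use the following standard facts; see [Shi94]. This formulation is equivalent to the mild one. Processes with a fixed initial value and uniformly bounded drifts form a tight family. The process $1-u$ has drift $-b$. If $b\le0$, then $\mathbb E\|u_t\|_1\le\mathbb E\|u_0\|_1$ and the zero profile is absorbing. All our estimates are unaffected by a shift of the time origin.

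A *multitype process* is a vector $(u^1,\dots,u^k)$ with $u^i\ge0$ and $\sum_iu^i\le1$, whose martingales (2.1) have covariations $\int_0^t\langle\delta_{ij}u^i_s-u^i_su^j_s,\phi^2\rangle ds$. The sum of any subset of its coordinates is a Wright–Fisher process.

**Lemma 2.1.** *Let $B_i(t,x,\mathbf u)$, $1\le i\le k$, be bounded, Borel, and continuous in $\mathbf u$. Assume that $B_i\ge0$ when $u^i(x)=0$, and that $\sum_iB_i\le0$ when $\sum_iu^i(x)=1$. Then a multitype process with these drifts exists for every continuous initial state.*

This follows from the usual stepping stone approximation [Shi88]. On a lattice of mesh $h$, let the drift at a site $x$ be the average of $B_i(t,y,\mathbf u(\cdot+x-y))$ over $y\in[x,x+h]$, where $\mathbf u$ is interpolated linearly. This drift is continuous in the state and points into the simplex. Boundedness of the coefficients gives tightness, and continuity identifies the limit points.

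### 2.2. The duality formula

Let $\mathcal P_n$ be the set of functionals
$$F(u)=\int\varphi(u(x_1),\dots,u(x_n))\,\pi(d\mathbf x,d\varphi),\tag{2.2}$$
where $\pi$ is a probability measure and $\varphi:[0,1]^n\to[-1,1]$ is affine in each variable. The points $x_i$ may coincide. Write $\mathcal P_n^+$ when the functions $\varphi$ are nonnegative. The derivative $DF(u)$ is a signed measure of total mass at most $2n$, and $\langle g,DF(u)\rangle$ denotes the integral of $g$ against it.

A *test function* is a polynomial $F$ in finitely many integrals $\langle u,g_i\rangle$, with $g_i$ continuous and supported in $J$, such that $|F|\le1$ on $\mathcal C$. It is a multiple of an element of some $\mathcal P_n$, and it has a finite Lipschitz constant $\mathrm{Lip}(F)$ for $\|\cdot\|_1$. By the Weierstrass theorem and a monotone class argument, the total variation distance between two laws of $u|_J$ is the supremum of the difference of expectations over test functions.

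Start Brownian particles at $x_1,\dots,x_n$, and let each pair merge at unit rate with respect to its collision time $\int_0^t\delta(X_s-X'_s)ds$. Let $\mathbf X_t$ be the configuration at time $t$. Give a particle of $\mathbf X_t$ at $y$ an independent Bernoulli$(u(y))$ type, and let $\tau_i$ be the type of the particle that contains $i$. Define $Q_tF(u)$ by replacing the integrand in (2.2) with $\mathbb E\varphi(\tau_1,\dots,\tau_n)$. Then $Q_t\mathcal P_n\subset\mathcal P_n$. Since every lineage is a Brownian motion,
$$|\langle g,DQ_tF(u)\rangle|\le Cn\,t^{-1/2}\|g\|_1,\qquad 0<t\le1.\tag{2.3}$$

The next lemma is Shiga's duality with the drift kept as a source term.

**Lemma 2.2.** *If $u$ is a Wright–Fisher process with drift $b$, and $F\in\mathcal P_n$, then for $t\le T$,*
$$\mathbb E[F(u_T)\mid\mathscr F_t]=Q_{T-t}F(u_t)+\mathbb E\Big[\int_t^T\langle b_s,DQ_{T-s}F(u_s)\rangle ds\Bigm|\mathscr F_t\Big].$$

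Put $\chi_\ell(z)=1-z^\ell-(1-z)^\ell$. On the circle set $R=1$. We call $B=B^\beta+A$ *regular* if, for some $N,\ell$ and $y_1,\dots,y_N\in[-R,R]$,
$$\beta_i(t,x,\cdot)\in K\mathcal P_N^+,\qquad A(t,x,u)=a(t,x,u)\,\chi_\ell(u(x)).\tag{2.4}$$
Here $a$ is a $[-K,K]$-valued multi-affine function of $u(x+y_1),\dots,u(x+y_N)$, and all coefficients are Borel in $(t,x)$.

A regular drift has the voting form
$$B(t,x,u)=\Lambda\big(\Psi_{t,x}(u)-u(x)\big),\qquad\Psi_{t,x}\in\mathcal P^+_{N'},\tag{2.5}$$
familiar from [CDP13, CHS22, KT26]. For $B^\beta$, take $\Lambda=K$ and
$$\Psi=(\beta_0/K)(1-u(x))+(1-\beta_1/K)u(x).$$
For $A$, take $\Lambda=K\ell$ and $\Psi=\mathbb E[\bar\tau+\Lambda^{-1}a\mathbf 1_{\{0<\bar\tau<1\}}]$, where $\bar\tau$ is the mean of $\ell$ independent Bernoulli$(u(x))$ variables. The form (2.5) is preserved under sums.

**Lemma 2.3.** *Let $B$ be regular, let $F$ be a test function, and let $T\le1$. There is a bounded function $U$ on $[0,T]\times\mathcal C$, with $U(T,\cdot)=F$, that is continuously differentiable along segments of $\mathcal C$. The measures $DU(t,u)$ have bounded total mass and densities bounded by $C_{B,F}(T-t)^{-1/2}$. For every Wright–Fisher process $u$ with drift $b$, and for $t\le t'\le T$,*
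$$\mathbb EU(t',u_{t'})-\mathbb EU(t,u_t)=\mathbb E\int_t^{t'}\langle b_s-B(s,\cdot,u_s),DU(s,u_s)\rangle ds.\tag{2.6}$$

Lemmas 2.2 and 2.3 are proved in the Appendix. We call $U$ the *value function*. By Lemma 2.1 and (2.6), $U(t,u)$ is the expectation of $F$ at time $T$ for any solution started from $u$ at time $t$. In particular $|U|\le1$.

Uniqueness of one-time marginals, for all initial laws and starting times, implies uniqueness in law and the Markov property [EK86, Theorem 4.4.2]. Equations with regular drift are therefore well-posed and Markov.

**Lemma 2.4.**

1. *Let $A$ be an interior drift with bound $K$ and range $R$. Let $\mathfrak m$ be a $\sigma$-finite measure on $[0,1]\times E\times\mathcal C$. There are $A^n$ as in (2.4), with the same $K$ and $R$, such that $A^n\to A$ $\mathfrak m$-a.e.*
2. *Let $E=\mathbb T$ and assume (1.3). There are $\beta_i^k$ as in (2.4), satisfying (1.3) with the same $\omega$, such that $\|\beta_i^k(t,\cdot,u)-\beta_i(t,\cdot,u)\|_1\to0$ for all $t,u$.*

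*Proof.* (1) The drift $A$ is a Borel function of $t$, $x$ and the values $u(x+y)$ for $y\in\mathbb Q\cap[-R,R]$. It is thus an a.e. limit of continuous $[-K,K]$-valued functions of finitely many of these variables. Approximate those by Bernstein polynomials, which are multi-affine in repeated variables. Then multiply by $\chi_\ell(u(x))$, which tends to $\mathbf 1_{\{0<u(x)<1\}}$, and take a diagonal sequence.

(2) Let $e_1,\dots,e_k$ be the piecewise linear partition of unity with mesh $1/k$. Put $\hat u=k^{-1}\sum_j\xi_je_j$, where the $\xi_j$ are independent Binomial$(k,\langle u,ke_j\rangle)$ variables. Define $\beta_i^k(t,x,u)=\mathbb E\beta_i(t,x,\hat u)$. We have $\mathbb E\|\hat u-u\|_1\to0$. Under the monotone coupling of the binomials, $\mathbb E\|\hat u-\hat v\|_1\le\|u-v\|_1$. Jensen's inequality gives both claims. ∎

On the line we simply put $\beta^k=\beta$.

### 2.3. Three estimates and weak uniqueness

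Define
$$d(z)=z\wedge(1-z),\qquad V(z)=d(z)^{-1/12}\mathbf 1_{\{0<z<1\}},\qquad\alpha=\tfrac{15}{16}.$$
Let $\nu(dx)=e^{-|x|}dx$ on $\mathbb R$ and $\nu(dx)=dx$ on $\mathbb T$.

**Proposition 2.5.** *Let $u$ be a Wright–Fisher process with $|b|\le K$ and arbitrary initial law. Then*
$$\mathbb EV(u_t(x))\le C_K\,t^{-1/20},\qquad 0<t\le1,\quad x\in E.$$

**Proposition 2.6.** *Let $E=\mathbb T$, and let $U$ be the value function of a regular drift $B^\beta$ satisfying (1.3). Then the density of $DU(t,u)$ is bounded by*
$$C_\omega\min\{\mathrm{Lip}(F),(T-t)^{-1}\}.$$

**Proposition 2.7.** *Let $U$ be the value function of a regular drift satisfying the assumptions of Theorem 1.1 or 1.2. For $t<T$, $u\in\mathcal C$ and Borel $g$ with $|g|\le\mathbf 1_{\{0<u<1\}}$,*
$$|\langle g,DU(t,u)\rangle|\le C(T-t)^{-\alpha}\Big(\int|g|\,V(u)\,d\nu\Big)^\alpha.$$
*The constant depends only on $K,\omega$ on the circle, and only on $K,R,J$ on the line.*

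*Proof of Theorem 1.3 and of the weak uniqueness parts of Theorems 1.1 and 1.2.* Apply Lemma 2.4 to $A$ and to the measure
$$\mathfrak m=ds\,dx\,(\mathrm{Law}(u_s)+\mathrm{Law}(u'_s)).$$
Fix a test function $F$, and let $U^{k,n}$ be the value function of $B^{\beta^k}+A^n$. By (2.6),
$$\mathbb EF(u_T)-\mathbb EU^{k,n}(0,u_0)=\mathbb E\int_0^T\big\langle(B^\beta-B^{\beta^k})+(A-A^n),DU^{k,n}\big\rangle(s,u_s)\,ds.\tag{2.7}$$

The first difference vanishes on the line. On the circle, the voting form of $A^n$ shows that $A^n=B^\gamma$, where $\gamma_0=\Lambda\Psi$ and $\gamma_1=\Lambda(1-\Psi)$. These rates are Lipschitz from $L^1$ to $L^1$. Proposition 2.6, with modulus $\omega(r)+C_nr$, therefore bounds the density of $DU^{k,n}$ uniformly in $k$. For fixed $n$, the contribution of the first difference tends to zero as $k\to\infty$.

By Proposition 2.7 and Jensen's inequality, the second difference contributes at most
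$$C\int_0^T(T-s)^{-\alpha}\Big(\mathbb E\int|A-A^n|(s,x,u_s)\,V(u_s(x))\,\nu(dx)\Big)^\alpha ds,$$
uniformly in $k$. This tends to zero as $n\to\infty$, by Proposition 2.5 and dominated convergence.

The identity (2.7) for $u'$ has the same two terms and an additional one containing $A'-A$. After dividing $A'-A$ by its supremum, Propositions 2.5 and 2.7 bound the additional term by
$$C\sup|A-A'|\int_0^T(T-s)^{-\alpha}s^{-\alpha/20}ds=C'\,T^{1/64}\sup|A-A'|.\tag{2.8}$$
Subtract the two identities, let $k\to\infty$ and then $n\to\infty$, and take the supremum over $F$. This proves Theorem 1.3.

Taking $A'=A$ and iterating over unit time intervals gives uniqueness of the one-time marginals, for every initial law and starting time. Weak uniqueness follows. ∎

## 3. Analysis of Wright–Fisher processes near zero

We use the standard bounds
$$\|p_r(\cdot+h)-p_r\|_1\le\frac{|h|}{\sqrt r},\qquad\int_0^1\!\!\int_E(p_r(y+h)-p_r(y))^2dy\,dr\le C|h|.\tag{3.1}$$

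### 3.1. Extinction

The next two lemmas are close to results of Tribe [Tri95] and of [BMS24a]. We prove the uniform versions needed here.

**Lemma 3.1.** *For the coalescing system started from any finite configuration, and for Borel $g\ge0$,*
$$\mathbb E\sum_{y\in\mathbf X_t}g(y)\le Ct^{-1}\|g\|_1,\qquad0<t\le1.$$

*Proof.* Let $w$ be a driftless Wright–Fisher process with integrable initial value $f$. We show that
$$\mathbb P(w_t\not\equiv0)\le Ct^{-1}\|f\|_1.\tag{3.2}$$
By Lemma 2.2, this gives $1-\mathbb E\prod_{y\in\mathbf X_t}(1-f(y))\le Ct^{-1}\|f\|_1$. The lemma then follows by taking $f=\varepsilon g$, with $g$ continuous and compactly supported, and letting $\varepsilon\downarrow0$.

The mass $Z_r=\|w_r\|_1$ is a martingale with quadratic variation rate $\int w_r(1-w_r)$. Put $\lambda_r=4/(t-r)$ and $H_r=\mathrm{Leb}\{w_r>\frac12\}$. We have $\lambda'=\lambda^2/4$ and $\frac14z-\frac12z(1-z)\le\frac14\mathbf 1_{\{z>1/2\}}$. Itô's formula for $1-e^{-\lambda_rZ_r}$ and Fatou's lemma give
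$$\mathbb P(Z_t>0)\le\frac{4\|f\|_1}t+\frac14\int_0^t\lambda_r^2\,\mathbb E[H_re^{-\lambda_rZ_r}]\,dr.\tag{3.3}$$
Since $\mathbb EH_r\le2\|f\|_1$, the times $r\le t/2$ contribute at most $C\|f\|_1/t$.

For the remaining times, use the mild form, (3.1), the Burkholder and Jensen inequalities, and $\sigma^4(z)\le z$. They give
$$\int\mathbb E|w_r(y+h)-w_r(y)|^4dy\le C\|f\|_1(h^2+h^4r^{-2}).$$
Suppose that $Z_r\le a\le\frac14$ and $w_r(y)>\frac12$. Then $w_r(y)$ exceeds the average of $w_r$ over $[y,y+4a]$ by at least $\frac14$. Hence
$$\mathbb E[H_r;Z_r\le a]\le C\|f\|_1(a^2+a^4r^{-2}).$$
This bound is immediate for $a>\frac14$. Integrate it against $\lambda_re^{-\lambda_ra}da$. For $r\ge t/2$ we have $\lambda_rr\ge4$, so the integrand in (3.3) is at most $C\|f\|_1$. This proves (3.2). ∎

**Lemma 3.2.** *Let $w$ be a Wright–Fisher process with nonpositive drift and initial value $f$, and let $0<t\le1$. Then (3.2) holds. If $E=\mathbb R$, $I$ is an interval and $I^r$ is its $r$-neighbourhood, then also*
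$$\mathbb P(w_t\not\equiv0\text{ on }I)\le\frac Ct\int_{I^r}f+Ce^{-cr^2},\qquad r\ge0.\tag{3.4}$$

*Proof.* The process $1-w$ has nonnegative drift, and $DQ_sF\ge0$ for a monomial $F$. Lemma 2.2 therefore gives
$$\mathbb E\prod_{i\le n}(1-w_t(x_i))\ge\mathbb E\prod_{y\in\mathbf X_t}(1-f(y)).$$
Let $(x_i)$ visit each rational point of $E$, respectively of $I$, infinitely often, and let $n\to\infty$. Lemma 3.1 gives (3.2). It gives (3.4) once we show that $\mathbb P(\mathbf X_t\not\subset I^r)\le Ce^{-cr^2}$ uniformly in $n$.

It suffices to take $r\ge1$, start all particles in $[0,\infty)$, and bound the probability that one ends below $-r$. Put $t_k=2^{-k}t$ and $r_k=2^{-k/4}r$. Brownian paths are $\frac13$-Hölder, so each lineage satisfies $X_{t_k}\ge-r_k$ for large $k$. If it ends below $-r$, there is thus a $k$ with $X_{t_{k+1}}\ge-r_{k+1}$ and $X_{t_k}<-r_k$.

Apply a union bound over the particles present at time $t_{k+1}$. By Lemma 3.1, the probability is at most
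$$\sum_{k\ge0}\frac C{t_{k+1}}\int_0^\infty\mathbb P\big(\sqrt{t_{k+1}}\,\xi>y+r_k-r_{k+1}\big)dy\le C\sum_{k\ge0}t_k^{-1/2}e^{-cr^22^{k/2}/t}\le Ce^{-c'r^2},$$
where $\xi$ is standard normal. ∎

### 3.2. Small values

Mueller, Mytnik and Perkins [MMP17] found the exact small-value exponent of super-Brownian motion from an eigenfunction of a killed Ornstein–Uhlenbeck operator. We replace their eigenfunction by an explicit supersolution. This gives a weaker exponent, but it allows Wright–Fisher noise and any bounded predictable drift.

*Proof of Proposition 2.5.* We prove that
$$\mathbb P\big(\tfrac1{2n}<u_t(x)\le\tfrac1n\big)\le Cn^{-0.1}t^{-0.06},\qquad n\ge1.\tag{3.5}$$
Dyadic summation then gives $\mathbb P(0<u_t(x)\le a)\le C(at^{-3/5})^{1/10}$. This bound and the same bound for $1-u$ imply the proposition.

We may take $x=0$ and, by restarting the process, $t\le10^{-5}$. Put $s_0=(300/n)^2$. We may assume $s_0\le t/2$, since otherwise (3.5) is trivial.

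In this proof, profiles on the circle are regarded as periodic functions, and $\langle\cdot,\cdot\rangle$ and $p_s$ refer to $\mathbb R$. The covariation rate of $\langle u,\phi\rangle$ and $\langle u,\zeta\rangle$ is then $\langle\sigma^2(u),\bar\phi\zeta\rangle$. Here $\bar\phi=\phi$ on the line, and $\bar\phi$ is the periodization of $\phi$ on the circle. In both cases $p_s\le\bar p_s\le p_s(0)+1$.

*Step 1: two auxiliary functions.* Write $z=y/\sqrt s$ and $\mathcal H=\frac12\Delta-\partial_s$. Set
$$\phi_s=\mu(s)p_s,\qquad\mu(s)=\big(n^{-1}+\sqrt{s/2\pi}+s/2\big)^{-1}\le Cs^{-1/2}.$$
Since $\mu'=-\frac12\mu^2(p_s(0)+1)$, we have $\mathcal H\phi\ge\frac12\bar\phi\phi$. For $s_0\le s\le t$,
$$\phi_s(y)=\frac{s^{-1}e^{-z^2/2}}{1+\sqrt{2\pi}/(n\sqrt s)+\sqrt{\pi s/2}}\ge0.98\,s^{-1}e^{-z^2/2}.\tag{3.6}$$

Let $\zeta_s=p_s$ for $s<s_0$, and let
$$\zeta_s(y)=(s_0/s)^{0.55}(1+0.4z^2)\,p_s(y),\qquad s\ge s_0.$$
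For $s>s_0$, differentiation gives
$$\mathcal H\zeta=\frac\zeta s\Big(\frac{1.4}{1+0.4z^2}-0.45\Big)\le0.95\,\frac\zeta s\,e^{-z^2/2}\,\mathbf 1_{\{|z|\le3\}}.\tag{3.7}$$
To check the inequality, note first that the bracket is negative for $|z|>3$. Next, $k(q)=(0.95e^{-q}+0.45)(1+0.8q)$ satisfies $k(0)=1.4$ and
$$k'(q)=0.36-0.19(1+4q)e^{-q}\ge0.36-0.76e^{-3/4}>0.$$
Thus $k(z^2/2)\ge1.4$, as required.

*Step 2: Itô's formula.* For $t/2\le r<t$, put $s=t-r$, $Y_r=\langle u_r,\phi_s\rangle$ and $Z_r=\langle u_r,\zeta_s\rangle$. Because $\mathcal H\phi\ge\frac12\bar\phi\phi$ and $\sigma^2(u)\le u$, the drift of $Z_re^{-Y_r}$ is at most
$$e^{-Y_r}\Big(K\mu(s)Z_r+K\|\zeta_s\|_{L^1(\mathbb R)}+\big\langle u_r,\mathcal H\zeta_s-(1-u_r)\phi_s\zeta_s\big\rangle\Big).\tag{3.8}$$
Its only jump occurs at $s=s_0$ and is downward.

For $s<s_0$, the last term in (3.8) is nonpositive. For $s>s_0$, we use (3.6), (3.7) and $0.98^2>0.95$ to bound it by
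$$s^{-1}\int_{|y|\le3\sqrt s}\zeta_s(y)\,\mathbf 1_{\{u_r(y)>1/50\}}\,dy.$$

We claim that
$$\mathbb E\big[e^{-Y_r};u_r(y)>\tfrac1{50}\big]\le Cs,\qquad|y|\le3\sqrt s.\tag{3.9}$$
If the average of $u_r$ over $[y,y+\sqrt s/200]$ is at least $\frac1{100}$, then (3.6) gives $e^{-Y_r}\le e^{-c/\sqrt s}\le Cs$. Otherwise $u_r(y)$ exceeds this average by at least $\frac1{100}$. Since $r\ge s$, the term $p_r*u_0$ accounts for at most $\frac1{200}$ of the excess. By (3.1), the remainder $\Xi=u_r-p_r*u_0$ satisfies $\mathbb E|\Xi(y+h)-\Xi(y)|^4\le Ch^2$ for $|h|\le1$. Markov's inequality now gives (3.9).

*Step 3: conclusion.* Take expectations in (3.8), and use (3.9) and Gronwall's lemma. Since $\mu$ is integrable uniformly in $n$,
$$\mathbb E\big[u_t(0)e^{-nu_t(0)}\big]\le C\Big(\mathbb E[Z_{t/2}e^{-Y_{t/2}}]+s_0+\int_{s_0}^{t/2}(s_0/s)^{0.55}ds\Big).$$
Put $\eta=\langle u_{t/2},p_{t/2}\rangle$. Then $Y_{t/2}\ge c\eta/\sqrt t$. Hölder's inequality and $u\le1$ give $Z_{t/2}\le C(s_0/t)^{0.55}\eta^{0.98}$. The right-hand side is therefore at most
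$$C(s_0/t)^{0.55}t^{0.49}=C'n^{-1.1}t^{-0.06}.$$
This proves (3.5). ∎

## 4. Proofs of Propositions 2.6 and 2.7

### 4.1. The boundary rates

We drive two processes with the same boundary rates and treat the resulting mismatch as an error. This is in the spirit of generalized couplings [KS20].

*Proof of Proposition 2.6.* Let $L(t)$ be the $L^1$-Lipschitz constant of $U(t,\cdot)$. It equals the supremum over $u$ of the $L^\infty$ norm of the density of $DU(t,u)$. Lemma 2.3 gives $L(t)\le C_{B,F}(T-t)^{-1/2}$.

By comparing each of two profiles with their minimum, it suffices to consider $u'\le u$. Use Lemma 2.1 to start a multitype process $(v,w)$ at time $t$ from $(u',u-u')$, with drifts
$$B^\beta(s,x,v)\qquad\text{and}\qquad-(\beta_0+\beta_1)(s,x,v)\,w(x).$$
The drift of $v+w$ differs from $B^\beta(s,\cdot,v+w)$ by at most $2\omega(\|w_s\|_1)$ in $L^1$. By (2.6),
$$|U(t,u)-U(t,u')|\le\mathbb E|U(t',v_{t'}+w_{t'})-U(t',v_{t'})|+2\int_t^{t'}L(s)\,\mathbb E\omega(\|w_s\|_1)\,ds.\tag{4.1}$$
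Concavity gives $\omega(y)\le\omega(r)(\mathbf 1_{\{y>0\}}+y/r)$. Taking $r=s-t$ and using Lemma 3.2, we obtain
$$2\,\mathbb E\omega(\|w_s\|_1)\le\kappa(s-t)\|u-u'\|_1,\qquad\kappa(r)=C\omega(r)/r.$$
The kernel $\kappa$ is integrable on $[0,1]$.

The choice $t'=T$ gives
$$L(t)\le\mathrm{Lip}(F)+\int_t^T\kappa(s-t)L(s)\,ds.$$
Since $L$ is integrable, iteration of this Volterra inequality yields $L\le C_\omega\mathrm{Lip}(F)$.

Now take $t'=t+\eta(T-t)$ with $\eta\le\frac12$, and bound the first term in (4.1) by $2\mathbb P(w_{t'}\not\equiv0)$. The finite quantity $L^*=\sup_t(T-t)L(t)$ then satisfies
$$L^*\le C/\eta+2L^*\int_0^\eta\kappa.$$
Choose $\eta$ so that the integral is at most $\frac14$. ∎

### 4.2. Differentiation by random labels

On the line let $I_j=[j,j+1]$ for $j\in\mathbb Z$. On the circle there is a single cell $I_0=\mathbb T$. Put $V_j(u)=\int_{I_j}V(u(x))dx$ and
$$\Gamma_j(t)=\sup\Big\{\frac{|\langle\psi,DU(t,u)\rangle|}{\|\psi\|_1^\alpha}:\ u\in\mathcal C,\ \psi\not\equiv0\text{ continuous},\ 0\le\psi\le d(u)\mathbf 1_{I_j}\Big\}.$$
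The supremum can be taken over a countable set, so $\Gamma_j$ is measurable. Lemma 2.3 gives the preliminary bound
$$\sup_j\Gamma_j(t)\le C_{B,F}(T-t)^{-1/2}.\tag{4.2}$$
Since $DU(t,u)$ has a bounded density, allowing Borel $\psi$ does not change $\Gamma_j$.

Let $|g|\le\mathbf 1_{\{0<u<1\}}$ and $D_k=I_j\cap\{2^{-k-1}<d(u)\le2^{-k}\}$. The functions $2^{-k-1}g^\pm\mathbf 1_{D_k}$ are admissible in the definition of $\Gamma_j$. Their $L^1$ norms are at most $2^{-13k/12}\int_{I_j}|g|V(u)$. As $13\alpha/12=65/64>1$, summation over $k\ge1$ gives
$$|\langle g\mathbf 1_{I_j},DU(t,u)\rangle|\le C\,\Gamma_j(t)\Big(\int_{I_j}|g|V(u)\Big)^\alpha.\tag{4.3}$$
By (4.3) and Jensen's inequality, Proposition 2.7 follows from
$$\Gamma_j(t)\le C(T-t)^{-\alpha}e^{-|j|}.\tag{4.4}$$

Fix $t,u,\psi$ as in the definition of $\Gamma_j(t)$. Consider a multitype process $(v,w^1,\dots,w^m)$ started at time $t$ from
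$$v_t=u-\psi,\qquad w^k_t=2\psi/m,$$
in which every $w^k$ has nonpositive drift. Let $\varepsilon_1,\dots,\varepsilon_m$ be independent fair signs, independent of this process. Put
$$w=\sum_kw^k,\qquad u^\varepsilon=v+\sum_{k:\,\varepsilon_k=1}w^k,\qquad S=\sum_k\varepsilon_k.$$
Given the signs, $u^\varepsilon$ is a Wright–Fisher process started from $u+(S/m)\psi$.

The function $r\mapsto U(t,u+r\psi)$ is $C^1$ on $[-1,1]$. Also $\mathbb ES=0$, $S/m\to0$ in probability, and the variables $S^2/m$ are uniformly integrable with mean one. Therefore
$$\lim_{m\to\infty}\mathbb E[S\,U(t,u^\varepsilon_t)]=\langle\psi,DU(t,u)\rangle.\tag{4.5}$$

For $s>t$, let $s'=(t+s)/2$, and let $S_s$ be the sum of those $\varepsilon_k$ for which $w^k_{s'}\not\equiv0$. An extinct family stays extinct, so $u^\varepsilon_s$ does not depend on the other signs. Hence
$$\mathbb E[SG]=\mathbb E[S_sG]\tag{4.6}$$
for every bounded function $G$ of $(u^\varepsilon_s,v_s,w_s)$.

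Since $S_s$ is an integer, $|S_s|^{1/\alpha}\le S_s^2$. Lemma 3.2 gives
$$\mathbb E|S_s|^{1/\alpha}\le\mathbb ES_s^2=\sum_k\mathbb P(w^k_{s'}\not\equiv0)\le\frac{C\|\psi\|_1}{s-t},\tag{4.7}$$
uniformly in $m$.

### 4.3. Proof of (4.4) on the line

*Step 1: choice of the drifts.* With $a$ and $\chi_\ell$ as in (2.4), set
$$\tilde A_s(x)=a(s,x,v_s)\min\{\chi_\ell(v_s(x)),\ \chi_\ell(v_s(x)+w_s(x))\}.$$
Give $v$ the drift $B^\beta(s,x,v_s)+\tilde A_s(x)$, and give $w^k$ the drift $-(\beta_0+\beta_1)(s,x)\,w_s^k(x)$. These drifts satisfy the conditions of Lemma 2.1 and do not involve the signs.

The process $u^\varepsilon$ then has drift $B(s,\cdot,u^\varepsilon_s)-g_s$, where
$$g_s=A(s,\cdot,u^\varepsilon_s)-\tilde A_s.$$
This drift is bounded by $2K$. The error $g_s$ has two properties.

First, $|g_s|\le2K\mathbf 1_{\{0<u^\varepsilon_s<1\}}$. Indeed, $u^\varepsilon(x)=0$ forces $v(x)=0$, and $u^\varepsilon(x)=1$ forces $v(x)+w(x)=1$.

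Second, $g_s$ vanishes on $I_i$ outside the event $H_{i,s}=\{w_s\not\equiv0\text{ on }I_i^R\}$. Since $w_t$ is supported in $I_j$, estimate (3.4) gives
$$\mathbb P(H_{i,s})^{1-\alpha}\le Ce^{-2|i-j|},\qquad\mathbb P(w_T\not\equiv0\text{ on }J)^{1-\alpha}\le Ce^{-|j|}.\tag{4.8}$$

*Step 2: a closed inequality.* Apply (2.6) given the signs, multiply by $S$, and average. Using $\mathbb E[SF(v_T)]=0$ and (4.6), we get
$$\mathbb E[S\,U(t,u^\varepsilon_t)]=\mathbb E\big[S_T(F(u^\varepsilon_T)-F(v_T))\big]+\int_t^T\sum_i\mathbb E\big[S_s\langle g_s\mathbf 1_{I_i},DU(s,u^\varepsilon_s)\rangle\big]ds.$$
The difference $F(u_T^\varepsilon)-F(v_T)$ vanishes unless $w_T\not\equiv0$ on $J$. By Hölder's inequality, (4.7) and (4.8), the first term is at most $C\|\psi\|_1^\alpha(T-t)^{-\alpha}e^{-|j|}$ in absolute value.

By (4.3) and Hölder's inequality, the absolute value of the $i$-th summand is at most
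$$C\,\Gamma_i(s)\,\mathbb E\big[|S_s|\,V_i(u^\varepsilon_s)^\alpha\mathbf 1_{H_{i,s}}\big]\le C\,\Gamma_i(s)\,\mathbb E\big[S_s^2V_i(u^\varepsilon_s)\big]^\alpha\,\mathbb P(H_{i,s})^{1-\alpha}.$$
The variable $S_s$ is determined by the signs and the process up to time $s'$. Condition on these and apply Proposition 2.5 on $[s',s]$. Together with (4.7), this gives
$$\mathbb E\big[S_s^2V_i(u^\varepsilon_s)\big]\le C\|\psi\|_1(s-t)^{-21/20}.$$
Now let $m\to\infty$ using (4.5), and take the supremum over $u$ and $\psi$. Since $21\alpha/20=63/64$,
$$\Gamma_j(t)\le C(T-t)^{-\alpha}e^{-|j|}+C\int_t^T(s-t)^{-63/64}\sum_ie^{-2|i-j|}\,\Gamma_i(s)\,ds.\tag{4.9}$$
The constants depend only on $K,R,J$.

*Step 3: iteration.* We have $\sum_ie^{-2|i-j|}\le C$ and $\sum_ie^{-2|i-j|}e^{-|i|}\le Ce^{-|j|}$. The $L^1[0,1]$ norms of the convolution powers of $r^{-63/64}$ decay faster than any exponential. When (4.9) is iterated, the remainder therefore tends to zero by (4.2). The resulting series is at most $C(T-t)^{-\alpha}e^{-|j|}$. This proves (4.4). ∎

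### 4.4. Proof of (4.4) on the circle

*Step 1: the case $A=0$.* Use the construction of Section 4.2 with all drifts equal to zero, and put $h=(T-t)/2$. By Proposition 2.6, $|\langle B^\beta,DU\rangle|\le C/h$ at times in $[t,t+h]$. Apply (2.6) on this interval, followed by (4.5)–(4.7). We obtain
$$|\langle\psi,DU(t,u)\rangle|\le C\Big(\frac{\|\psi\|_1}h\Big)^\alpha+\frac Ch\int_0^h\Big(\frac{\|\psi\|_1}r\Big)^\alpha dr\le C\Big(\frac{\|\psi\|_1}{T-t}\Big)^\alpha.$$

Let $P_{t,T}$ be the transition kernel for $B^\beta$. For $0\le r\le\frac12$ we have $\psi/2\le d(u+r\psi)$, so the last bound can be integrated along this segment. Taking the supremum over test functions gives
$$\|P_{t,T}(u+r\psi,\cdot)-P_{t,T}(u,\cdot)\|_{\rm TV}\le Cr\,\|\psi\|_1^\alpha(T-t)^{-\alpha}.\tag{4.10}$$

*Step 2: the general case.* Put $G_s(u)=\langle A(s,\cdot,u),DU(s,u)\rangle$. Applying (2.6) to solutions with drift $B^\beta$ gives
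$$U(t,\cdot)=P_{t,T}F+\int_t^TP_{t,s'}(P_{s',s}G_s)\,ds,\qquad s'=(t+s)/2.$$
By (4.3) and Proposition 2.5,
$$\|P_{s',s}G_s\|_\infty\le C\,\Gamma_0(s)(s-t)^{-\alpha/20}.$$
Take difference quotients in the direction $\psi$ and apply (4.10) to $P_{t,T}$ and $P_{t,s'}$. This yields
$$\Gamma_0(t)\le C(T-t)^{-\alpha}+C\int_t^T(s-t)^{-63/64}\,\Gamma_0(s)\,ds.$$
Iteration, as above, proves (4.4) and completes the proof of Proposition 2.7. ∎

## 5. Proof of the weak existence parts of Theorems 1.1 and 1.2

Fix $f,\beta,K$ and $R$. As in [KT26], we show that existence is preserved under bounded pointwise limits of the drift. Here this follows from convergence of the local marginals in total variation.

*Step 1: continuous interior drifts.* Suppose that $A$ is continuous in $u$. Lemma 2.1 gives a solution with drift $B^{\beta^k}+A$. On the line this is the required solution. On the circle, pass to a weak limit as $k\to\infty$. The limit solves (1.1), because Lemma 2.4 gives $\beta^k_i(s,\cdot,u^k)\to\beta_i(s,\cdot,u)$ in $L^1$ whenever $u^k\to u$.

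*Step 2: convergence in total variation.* Let $u^n$ solve (1.1) with drift $B^\beta+A^n$, where the $A^n$ are interior drifts with bound $K$ and range $R$. Pass to a subsequence converging in law to a process $u$. We claim that for each $T>0$ and each $J$,
$$\mathrm{Law}(u^n_T|_J)\longrightarrow\mathrm{Law}(u_T|_J)\quad\text{in total variation}.\tag{5.1}$$

Fix $0<h\le T\wedge1$. For a test function $F$, let $G_F^k$ be the value function of $B^{\beta^k}$ at time $T-h$, with terminal time $T$. The estimates used for (2.7) and (2.8) give, for every $n$,
$$\limsup_{k\to\infty}\big|\mathbb EF(u^n_T)-\mathbb EG_F^k(u^n_{T-h})\big|\le Ch^{1/64}.\tag{5.2}$$

The family of all $G^k_F$ is uniformly bounded and equicontinuous on $\mathcal C$. On the circle this follows from Proposition 2.6. On the line, use the pair $(v,w)$ from Section 4.1. Both $v$ and $v+w$ now solve the equation with drift $B^\beta$, so (3.4) gives, for every $r$,
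$$|G_F^k(u)-G_F^k(u')|\le\frac Ch\int_{J^r}|u-u'|+Ce^{-cr^2}.$$

Weak convergence is uniform over bounded equicontinuous families. It follows from (5.2) that
$$\limsup_{n,n'\to\infty}\big\|\mathrm{Law}(u^n_T|_J)-\mathrm{Law}(u^{n'}_T|_J)\big\|_{\rm TV}\le Ch^{1/64}.$$
Letting $h\downarrow0$ proves (5.1).

*Step 3: passage to the limit.* Suppose in addition that $A^n\to A$ pointwise. By Skorokhod's theorem we may assume that $u^n\to u$ almost surely. Fix $s>0$ and $x$, and omit them from the arguments of the drifts. For a bounded continuous function $G$ of $u|_{[x-R,x+R]}$,
$$\mathbb E|A^n(u^n_s)-A(u_s)|\le\mathbb E|A^n-G|(u^n_s)+\mathbb E|G(u^n_s)-G(u_s)|+\mathbb E|G-A|(u_s).$$
By (5.1) and dominated convergence, the right-hand side tends to $2\mathbb E|A-G|(u_s)$. This can be made arbitrarily small by the choice of $G$.

The interior drift terms in (2.1) therefore converge in $L^1$. The other terms and the quadratic variations converge by continuity. Thus $u$ solves (1.1) with drift $B^\beta+A$.

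*Step 4: all Borel drifts.* Consider the Borel functions
$$a:[0,\infty)\times E\times C([-R,R],[0,1])\to[-K,K]$$
for which (1.1) has a solution with interior drift $a(t,x,u(x+\cdot))\mathbf 1_{\{0<u(x)<1\}}$. By Step 3, this class is closed under pointwise limits of sequences. It contains every continuous $a$: apply Step 1 to $a\chi_\ell(u(x))$ and let $\ell\to\infty$ using Step 3. Hence it contains every Borel $a$. All interior drifts with bound $K$ and range $R$ have this form. ∎

## 6. Proof of Proposition 1.4

The logarithmic modulus comes from a one-dimensional example of Athreya, Barlow, Bass and Perkins [ABBP02].

The zero process is one solution. For $\delta>0$, Lemma 2.1 gives a solution $u^\delta$, started from zero, with drift
$$\omega_*\Big(\delta+\int_{x-1}^{x+1}u\Big)(1-u(x)).$$
These drifts converge uniformly to the continuous drift $B$. Every weak limit point of $u^\delta$ as $\delta\downarrow0$ therefore solves (1.1). We show that no limit point is the zero process.

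Let $\phi(x)=\cos^2(\pi x)\mathbf 1_{\{|x|\le1/2\}}$. It has a Lipschitz derivative, so (2.1) applies by approximation. Also $\int\phi=\frac12$ and $\frac12\phi''\ge-20\phi$. The process $Z=\delta+\langle u^\delta,\phi\rangle$ has quadratic variation rate at most $Z$, and drift at least $\omega_*(Z)(\frac12-Z)-20Z$.

While $Z\le e^{-2}$, the drift of $Z\log(1/Z)$ is consequently at least
$$\big(\log(1/Z)-1\big)\big(\omega_*(Z)(\tfrac12-Z)-20Z\big)-\tfrac12.$$
This expression tends to $\frac32$ as $Z\downarrow0$. Choose $z_0\le e^{-2}$ so that it is at least $1$ on $(0,z_0]$.

Let $\delta\le z_0/2$, and let $\rho$ be the hitting time of $z_0$ by $Z$. Optional stopping gives $\mathbb E\rho\le z_0\log(1/z_0)<\frac12$. Hence
$$\mathbb P\Big(\sup_{t\le1}\langle u^\delta_t,\phi\rangle\ge z_0/2\Big)\ge\tfrac12.$$
The event is closed in path space, so the same inequality holds for every limit point. ∎

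## Appendix A

### A.1. Proof of Lemma 2.2

A subsystem of the coalescing system is again a coalescing system. By linearity it therefore suffices to treat monomials. By restarting and conditioning on events in $\mathscr F_t$, it suffices to compute expectations from time zero. For configurations $\mathbf x$ of at most $n$ points, put
$$m_t(\mathbf x)=\mathbb E\prod_iu_t(x_i),\qquad c_t(\mathbf x)=\sum_i\mathbb E\Big[b_t(x_i)\prod_{j\ne i}u_t(x_j)\Big].$$

Let $\mathsf H_t$ be the heat semigroup in all coordinates. Write $\mathbf y^j$ for $\mathbf y$ with its $j$-th coordinate deleted, and define
$$\mathsf J_tm(\mathbf x)=\sum_{i<j}\int_{\{y_j=y_i\}}\prod_lp_t(x_l-y_l)\,\big(m(\mathbf y^j)-m(\mathbf y)\big)\,d\mathbf y^j.$$
Apply Itô's formula to $r\mapsto\prod_i(p_{t-r}*u_r)(x_i)$ and use $\sigma^2(z)=z-z^2$. This gives
$$m_t=\mathsf H_tm_0+\int_0^t\mathsf H_{t-r}c_r\,dr+\int_0^t\mathsf J_{t-r}m_r\,dr.\tag{A.1}$$
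On bounded time intervals, $\|\mathsf J_t\|_{\infty\to\infty}\le C_nt^{-1/2}$. So (A.1) has at most one bounded solution.

The semigroup $\mathsf Q$ of the coalescing system satisfies the Duhamel formula
$$\mathsf Q_t=\mathsf H_t+\int_0^t\mathsf J_{t-r}\mathsf Q_r\,dr.$$
By Fubini's theorem, $\mathsf Q_tm_0+\int_0^t\mathsf Q_{t-r}c_r\,dr$ also solves (A.1). It therefore equals $m_t$, which is the assertion. ∎

### A.2. Proof of Lemma 2.3

By linearity assume $F\in\mathcal P_n$. Write $B$ as in (2.5), and put
$$\mathcal B_sG(u)=\langle B(s,\cdot,u),DG(u)\rangle,\qquad n_k=n+kN',\qquad\lambda_k=\Lambda n_k.$$
For multi-affine $\varphi$, the expression $\varphi+(\Psi-z_i)\partial_i\varphi$ is $\varphi$ with its $i$-th argument $z_i$ replaced by $\Psi$. Hence
$$(\mathcal B_s+\lambda_k)\mathcal P_{n_k}\subset\lambda_k\mathcal P_{n_{k+1}}.$$

Define $U_0(t)=e^{-\lambda_0(T-t)}Q_{T-t}F$ and
$$U_{k+1}(t)=\int_t^Te^{-\lambda_{k+1}(s-t)}\,Q_{s-t}(\mathcal B_s+\lambda_k)U_k(s)\,ds.$$
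By induction, $U_k(t)\in\pi_k(T-t)\mathcal P_{n_k}$, where $(\pi_k(r))_k$ is the law at time $r$ of the pure birth process with rates $\lambda_k$ started at zero. The rates grow linearly, so $\sup_{r\le1}\sum_kk^2\pi_k(r)<\infty$.

The series $U=\sum_kU_k$ therefore converges uniformly, and the series of derivatives converges uniformly in total mass. Applying (2.3) to each term gives the density bound $C_{B,F}(T-t)^{-1/2}$.

By Lemma 2.2 and Fubini's theorem, the process $U_k(s,u_s)$ has drift
$$\big(\langle b_s,DU_k\rangle+\lambda_kU_k-(\mathcal B_s+\lambda_{k-1})U_{k-1}\big)(s,u_s),$$
where $U_{-1}=0$. Summing over $k$ cancels the terms $\lambda_kU_k$ and gives (2.6). ∎
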